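# A short proof that KAM Hamiltonians are not quantum ergodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes proved that a generic one-parameter KAM perturbation of an integrable Hamiltonian is not quantum ergodic for almost every small value of the parameter $t$. We give a short proof, in every dimension and under weaker hypotheses. The new step uses only the variational principle: for almost every $t$, the $t$-derivative of the operator is almost diagonal on narrow spectral windows. The rest of the argument takes place at one fixed $t$. It needs no quantum Birkhoff normal form and no differentiability of tori or quasimodes in $t$.

## 1. The theorem

Let $M$ be a closed manifold of dimension $n\ge2$. Let $P(t)=P_h(t)$, $|t|<1$, be self-adjoint semiclassical pseudodifferential operators of order $d>0$, acting on half-densities. All symbols have expansions in powers of $h$. We assume that the full symbol is $C^2$ in $t$ with values in the symbols of order $d$. We also assume that the principal symbol is elliptic, $p_t\ge c|\xi|^d-C$, locally uniformly in $t$.

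A dot denotes $\partial_t$, and $d\theta$ is the probability Haar measure on $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$. The dynamical hypotheses are as follows.

**(H1)** There is a symplectic embedding $\chi:\mathbb T^n\times D^0\to T^*M$, with $D^0\subset\mathbb R^n$ open, such that $H_t=p_t\circ\chi$ satisfies $H_0=H_0(I)$ and $\det\partial_I^2H_0\ne0$. On compact sets, the $H_t$ are Gevrey of order $\rho>1$, and $H_t\to H_0$ in a fixed Gevrey norm as $t\to0$.

**(H2)** The interval $[a,b]$, $a<b$, consists of regular values of $p_0$. For some $E_*\in[a,b]$, the function
$$\bar H(I)=\int_{\mathbb T^n}\dot H_0(\theta,I)\,d\theta$$
is not constant on $\{I\in D^0:H_0(I)=E_*\}$.

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $P_h(t)$, and let $(u_j)$ be an orthonormal eigenbasis. *Quantum ergodicity in $[a,b]$* means that, for every pseudodifferential operator $A$ of order zero,
$$V_h(A):=h^n\sum_{E_j\in[a,b]}\Big|\langle Au_j,u_j\rangle-\int_{p_t^{-1}(E_j)}\sigma(A)\,d\mathcal L_{E_j}\Big|^2\longrightarrow0\qquad(h\to0).$$
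Here $\mathcal L_E$ is the Liouville probability measure on $p_t^{-1}(E)$.

Fix a real $f\in C_c^\infty(\mathbb R)$ equal to $1$ on $[a,b]$, and put
$$A_t=f(P(t))\,\dot P(t)\,f(P(t)).$$
This is a pseudodifferential operator of order zero with principal symbol $f(p_t)^2\dot p_t$. Between eigenfunctions with eigenvalues in $[a,b]$, it has the same matrix elements as $\dot P(t)$.

**Theorem.** *Assume (H1) and (H2). There is $\delta>0$ with the following property. Let $h_k>0$ be any summable sequence, for example $2^{-k}$. Then for almost every $t\in(0,\delta)$ and every choice of orthonormal eigenbases,*
$$\liminf_{k\to\infty}V_{h_k}(A_t)>0.$$
*In particular, $P_h(t)$ is not quantum ergodic in $[a,b]$ for almost every $t\in(0,\delta)$.*

This contains the main theorem of Gomes [G, Theorem 1.1]. His Gevrey and nondegeneracy assumptions give (H1) in his Gevrey action-angle chart, and his condition (6) is (H2). As in his proof, the band contains the energy at which that condition holds. The remark at the end shows that this requirement cannot be dropped.

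### Previous proofs

The only previous proof of the full theorem that I know is that of [G]. It has three parts.

1. Popov's classical and quantum Birkhoff normal forms [P1, P2, P3] are reconstructed with regular dependence on $t$. This requires parameter versions of the KAM iteration and of the Gevrey–Whitney extension theorem.
2. Two further KAM steps give the $t$-derivatives of the quasi-eigenvalues.
3. A spectral flow argument bounds the time each eigenvalue spends in a moving family of windows around the quasi-eigenvalues. A dimension count then gives a contradiction.

Gomes and Hassell [GH] prove scarring on individual tori when $n=2$. Yuan and Li [YL] state a higher-dimensional version of that result, under an independence condition on the first $n-1$ derivatives in $t$. Both papers also rely on a $t$-dependent quantum normal form.

### What is new

The contribution here is the proof, and in particular Lemma 1. That lemma selects a full-measure set of parameters without reference to dynamics or quasimodes. Parts 1 and 2 above are then unnecessary, and part 3 is replaced by a summation at one value of $t$. The quasimodes we need are constructed directly in Lemma 2, and they need not be orthogonal.

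The proof also removes three hypotheses of [G]: vanishing of the subprincipal symbol, Gevrey regularity of the lower-order symbols, and analyticity in $t$.

Several ideas are borrowed. Varying a parameter and testing equidistribution on $\dot P$ is due to Hassell [H]. Comparing torus averages with energy-surface averages is due to Gomes. Zelditch [Ze] pointed out the relevance of near-diagonal matrix elements to localized quasimodes. Lemma 2 is the classical WKB construction on Diophantine tori; compare [CdV, L, P1].

## 2. Quoted results

We use the standard semiclassical calculus, including Gårding's inequality, the functional calculus and Weyl's upper bound [Zw]. We also use Ky Fan's principle [F]: for orthonormal $w_1,\dots,w_r$ in the form domain of $P$,
$$E_1+\dots+E_r\le\sum_{j\le r}\langle Pw_j,w_j\rangle .$$

Two further results are quoted. Both predate [G] and are also used there. Each concerns a single Hamiltonian or a single canonical transformation, and neither concerns spectra.

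**(K) The KAM theorem** (Pöschel [Pö]; in the Gevrey class, Popov [P2, Corollary 1.2]). *Let $H_0(I)$ be Gevrey, with nondegenerate Hessian at $I_*$. Let $D$ be a sufficiently small ball about $I_*$, and let $H$ be sufficiently close to $H_0$ in a fixed Gevrey norm on $\mathbb T^n\times\overline D$. Then there are a smooth symplectomorphism $\psi$ of $\mathbb T^n\times D$, a compact set $K\subset D$ of measure $|K|>0$, and $\kappa,\tau>0$ such that, for every $J\in K$,*
$$
\begin{gathered}
H\circ\psi(\theta,I)=E(J)+\omega(J)\cdot(I-J)+O(|I-J|^2),\\
|\omega(J)\cdot\nu|\ge\kappa|\nu|^{-\tau}\qquad(0\ne\nu\in\mathbb Z^n).
\end{gathered}\tag{1}
$$
*Moreover, $\psi\to\mathrm{id}$ uniformly as $H\to H_0$.*

This is the only place where Gevrey regularity is used.

For a shifted lattice $\Gamma_h=h\mathbb Z^n+\alpha_h$, let $\mathcal H_h$ be the space of Floquet-periodic functions with orthonormal basis $e_I=e^{iI\cdot\theta/h}$, $I\in\Gamma_h$. Symbols are quantized on this space by $\operatorname{Op}(q)e_I=q(\cdot,I;h)e_I$.

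**(E) Egorov's theorem on a torus chart** (see [CdV], [P1, §2], [P3], [HS, §2]). *Let $D$ be a ball, $\Phi:\mathbb T^n\times D\to T^*M$ a smooth symplectic embedding, and $K\subset D$ compact. There are $\alpha_h\in\mathbb R^n$ and uniformly bounded operators $U:\mathcal H_h\to L^2(M)$, with range in $C^\infty$, having the following properties. For every pseudodifferential operator $Q$,*
$$U^*QU=\operatorname{Op}(q)+O(h^\infty),\qquad q\sim\sum_{\ell\ge0} h^\ell q_\ell\ \text{ in }C_c^\infty(\mathbb T^n\times D),$$
*where $q_0=\sigma(Q)\circ\Phi$ near $\mathbb T^n\times K$. Moreover,*
$$U^*U(ge_I)=ge_I+O(h^\infty),\qquad QU(ge_I)=U\operatorname{Op}(q)(ge_I)+O(h^\infty),$$
*uniformly for $g$ in a bounded subset of $C^\infty(\mathbb T^n)$ and $I\in\Gamma_h$ within $O(h)$ of $K$.*

Here $U$ is the usual microlocally unitary Fourier integral operator quantizing $\Phi$. The shift $\alpha_h$ absorbs the action and Maslov phases, and its value plays no role.

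## 3. The derivative is almost diagonal

From now on $N=4n+2$. This section uses neither (H1) nor (H2).

**Lemma 1.** *Let $\sum h_k<\infty$. For almost every $t\in(0,\frac12)$, as $h=h_k\to0$,*
$$\langle\dot P(t)u_j,u_l\rangle=o(h^n),$$
*uniformly over all orthonormal eigenbases and all $j\ne l$ with $E_j,E_l\le b$ and $|E_j-E_l|\le2h^N$.*

The idea is that a large matrix element between close eigenvalues forces a sharp bend in a suitable eigenvalue sum. That sum is Lipschitz, and concave up to a quadratic term, so it cannot bend sharply very often.

*Proof.* Restrict all parameters to $[-\frac34,\frac34]$ and take $h$ small. After adding a constant to $P$ and to $b$, Gårding's inequality gives $\langle P(t)w,w\rangle\ge c\|w\|^2_{H_h^{d/2}}$. Hence, for all $t,t'$,
$$|\langle\partial_t^rP(t')w,w\rangle|\le C\langle P(t)w,w\rangle\qquad(r=0,1,2).\tag{2}$$

Put $L=\max_t\#\{j:E_j(t)\le b\}$; we may assume $L\ge2$. By (2) with $r=0$ and the min-max principle, $E_L(t)\le Cb$ for every $t$. Weyl's bound at $t=0$ then gives $L=O(h^{-n})$. Also, for unit vectors $w$ in the span of $u_1(t),\dots,u_L(t)$, the left side of (2) is at most $C_0:=C^2b$.

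Define
$$F(t)=\sum_{j=1}^L(L-j)E_j(t)=\sum_{r=1}^{L-1}\big(E_1(t)+\dots+E_r(t)\big).$$
Fix $t$ and an eigenbasis at $t$. Let $w_1,\dots,w_L$ be any orthonormal basis of the span of $u_1,\dots,u_L$. Ky Fan's principle for $P(t+\varepsilon)$ and Taylor's formula give
$$F(t+\varepsilon)\le\sum_{j=1}^L(L-j)\big\langle(P(t)+\varepsilon\dot P(t))w_j,w_j\big\rangle+C_0L^2\varepsilon^2.\tag{3}$$
We use (3) with two choices of basis.

*First take $w_j=u_j$.* Then $F(t+\varepsilon)-F(t)\le CL^2|\varepsilon|$ for all admissible $t,\varepsilon$, so $F$ is $CL^2$-Lipschitz. Adding (3) for $\varepsilon=\pm s$, where $0<s<\frac14$, shows that
$$R_h(t):=2F(t)-F(t+s)-F(t-s)+2C_0L^2s^2\ge0\qquad(0\le t\le\tfrac12).$$
Put $G(t)=F(t)-F(t-s)$, so that $|G|\le CL^2s$. The integral of $R_h$ telescopes:
$$\int_0^{1/2}R_h\,dt=\int_0^sG\,dt-\int_{1/2}^{1/2+s}G\,dt+C_0L^2s^2=O(h^{-2n}s^2).\tag{4}$$

*Next rotate two eigenvectors.* Let $j<l\le L$. Multiply $u_l$ by a phase so that $B:=\langle\dot P(t)u_j,u_l\rangle\ge0$. For $\varepsilon=\pm s$, apply (3) with
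$$w_j=\frac{u_j\mp u_l}{\sqrt2},\qquad w_l=\frac{u_j\pm u_l}{\sqrt2},$$
leaving the other vectors unchanged, and add the two inequalities. The terms with index $j$ sum to $(L-j)(E_j+E_l-2sB)$. Those with index $l$ sum to $(L-l)(E_j+E_l+2sB)$. Every other index $r$ contributes $2(L-r)E_r$. Subtracting $2F(t)$ gives
$$-R_h(t)\le(l-j)(E_l-E_j-2sB).$$
Since $l-j\ge1$ and $R_h\ge0$, we obtain
$$2s\,|\langle\dot P(t)u_j,u_l\rangle|\le E_l-E_j+R_h(t).\tag{5}$$

Now take $s=h^{3n+1}$. For the pairs in the statement, (5) gives
$$h^{-n}|\langle\dot P(t)u_j,u_l\rangle|\le h+\frac{R_h(t)}{2sh^n}.$$
The last term is nonnegative and does not depend on the basis or on $j,l$. By (4), its integral over $(0,\frac12)$ is $O(h)$. Its sum over $h=h_k$ is therefore finite almost everywhere, so it tends to zero almost everywhere. ∎

## 4. Quasimodes for one operator

There is no parameter $t$ in this section.

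**Lemma 2.** *Let $P$ be a self-adjoint pseudodifferential operator, and let $\Phi$ and $K$ be as in (E). Suppose that $\sigma(P)\circ\Phi$ has the form (1) at every $J\in K$. Then for small $h$ there is a finite set $\mathcal I$ with $\#\mathcal I\ge|K|h^{-n}$, and for each $I\in\mathcal I$ there are a point $J_I\in K$, a real number $\mu_I=E(J_I)+O(h)$ and a smooth $v_I$, such that:*

*(a) $\|(P-\mu_I)v_I\|=O(h^{N+1})$.*

*(b) For every pseudodifferential operator $Q$,*
$$\langle Qv_I,v_I\rangle=\int_{\mathbb T^n}\sigma(Q)(\Phi(\theta,J_I))\,d\theta+O(h).$$
*In particular, $\|v_I\|=1+O(h)$.*

*(c) $\sum_{I\in\mathcal I}|\langle u,v_I\rangle|^2\le C\|u\|^2$ for every $u\in L^2(M)$.*

*All constants are independent of $I$ and $h$.*

*Proof.* Take $U$ and $\Gamma_h$ from (E), and let $q$ be the symbol corresponding to $P$. Let $\mathcal I$ consist of the points of $\Gamma_h$ within sup-distance $h$ of $K$. The closed cubes of side $h$ centred at these points cover $K$, so $\#\mathcal I\ge|K|h^{-n}$. For $I\in\mathcal I$, write $I=J+h\beta$ with $J=J_I\in K$ and $|\beta|_\infty\le1$. Put $\omega=\omega(J)$.

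For $g$ in a bounded subset of $C^\infty(\mathbb T^n)$, Taylor expansion at $J$ gives
$$
\begin{aligned}
e_I^{-1}\operatorname{Op}(q)(ge_I)&=\sum_{\nu\in\mathbb Z^n}q\big(\theta,J+h(\beta+\nu);h\big)\,\hat g(\nu)e^{i\nu\cdot\theta}\\
&=\sum_{r=0}^Nh^rT_rg+O(h^{N+1}),
\end{aligned}\tag{6}
$$
where
$$T_r=\sum_{\ell+|\alpha|=r}\frac1{\alpha!}\,\partial_I^\alpha q_\ell(\theta,J)\,(\beta-i\partial_\theta)^\alpha .$$
Indeed, the Taylor remainder in mode $\nu$ is $O(h^{N+1}\langle\nu\rangle^{N+1})$, and $\hat g$ decays rapidly. By (1),
$$T_0=E(J),\qquad T_1=-i\omega\cdot\partial_\theta+S(\theta),\qquad S=\omega\cdot\beta+q_1(\cdot,J).$$

The function $S$ is real. To see this, note that $\operatorname{Op}(q)$ is self-adjoint modulo $O(h^\infty)$. The formula for the symbol of the adjoint gives $2\operatorname{Im}q_1=-\partial_\theta\cdot\partial_Iq_0$, and this vanishes at $I=J$ by (1).

By Fourier series and the Diophantine bound in (1), the equation $\omega\cdot\partial_\theta z=y$ has a unique smooth mean-zero solution for each smooth mean-zero $y$. The solution is real if $y$ is real. The solution operator preserves bounded subsets of $C^\infty$, uniformly in $J\in K$.

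We now choose
$$g=\sum_{r=0}^{N-1}h^rg_r,\qquad\mu=E(J)+\sum_{r=1}^Nh^r\lambda_r$$
so that (6) equals $\mu g+O(h^{N+1})$. Put $\lambda_1=\int S\,d\theta$, solve $\omega\cdot\partial_\theta\varphi=\lambda_1-S$, and set $g_0=e^{i\varphi}$. Then $|g_0|=1$, and for every smooth $z$,
$$(T_1-\lambda_1)(g_0z)=-ig_0\,\omega\cdot\partial_\theta z .$$
In particular $(T_1-\lambda_1)g_0=0$, which is the equation at order $h$.

For $1\le r\le N-1$, the equation at order $h^{r+1}$ is
$$(T_1-\lambda_1)g_r=\lambda_{r+1}g_0-y_r,\qquad y_r=T_{r+1}g_0+\sum_{\ell=1}^{r-1}(T_{\ell+1}-\lambda_{\ell+1})g_{r-\ell},$$
where $y_r$ is already known. Take $\lambda_{r+1}=\int(y_r/g_0)\,d\theta$ and $g_r=g_0z_r$, where
$$-i\omega\cdot\partial_\theta z_r=\lambda_{r+1}-y_r/g_0 .$$
The numbers $\lambda_r$ are bounded, and the functions $g_r$ are bounded in $C^\infty$, uniformly in $I$ and $h$.

Write $g^I$ for the resulting amplitude $g$, and set
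$$v_I=U(g^Ie_I),\qquad\mu_I=\operatorname{Re}\mu .$$
By (E) and (6), $\|(P-\mu)v_I\|=O(h^{N+1})$. Since $P$ is self-adjoint, replacing $\mu$ by its real part cannot increase this norm. This proves (a).

For (b), apply (E) to $Q$ and use the leading term of (6) for its symbol, together with $|g^I|^2=1+O(h)$.

For (c), the bound $|\widehat{g^I}(\nu)|\le C\langle\nu\rangle^{-n-1}$ gives
$$|\langle u,v_I\rangle|\le C\sum_{\nu\in\mathbb Z^n}\langle\nu\rangle^{-n-1}\,|\langle U^*u,e_{I+h\nu}\rangle| .$$
For each $\nu$, the last factor has $\ell^2(\mathcal I)$-norm at most $\|U^*u\|\le C\|u\|$. The triangle inequality in $\ell^2(\mathcal I)$ proves (c). ∎

## 5. Proof of the theorem

**Choice of $\delta$.** Let $m_t(E)$ be the Liouville average of $\dot p_t$ over $p_t^{-1}(E)$. For small $t$ and $E\in[a,b]$ these levels are compact and regular, and $m_t(E)$ is jointly continuous in $(t,E)$.

By (H2), there is $I_*$ with $H_0(I_*)=E_*$ and $\bar H(I_*)\ne m_0(H_0(I_*))$. Since $\nabla H_0(I_*)\ne0$, we may move $I_*$ slightly to arrange $a<H_0(I_*)<b$ while keeping this inequality. Choose $\gamma>0$ and a small ball $D$ about $I_*$ such that, on $\overline D$,
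$$a+\gamma<H_0<b-\gamma,\qquad|\bar H-m_0(H_0)|>2\gamma .$$

Apply (K) separately to each $H_t$ with $t$ small. This gives $\psi_t$, $K_t$ and the energies $E(J)$, $J\in K_t$. Put $\Phi_t=\chi\circ\psi_t$. Since $\psi_t\to\mathrm{id}$ uniformly as $t\to0$, there is $\delta\in(0,\frac12)$ such that, for $0<t<\delta$ and $J\in K_t$,
$$a+\gamma<E(J)<b-\gamma,\qquad\Big|\int_{\mathbb T^n}\dot p_t(\Phi_t(\theta,J))\,d\theta-m_t(E(J))\Big|>2\gamma .\tag{7}$$

**The argument at fixed $t$.** Fix $t\in(0,\delta)$ for which the conclusion of Lemma 1 holds, and let $h=h_k\to0$. Constants may now depend on $t$. Take any orthonormal eigenbasis, and take the quasimodes of Lemma 2 for $P=P(t)$, $\Phi_t$ and $K_t$. Write
$$A=A_t,\qquad c_{Ij}=\langle v_I,u_j\rangle,\qquad\Delta_j=\langle Au_j,u_j\rangle-m_t(E_j).$$
All error terms below are uniform in $I\in\mathcal I$ and in the basis.

By (7), the window $W_I=[\mu_I-h^N,\mu_I+h^N]$ lies in $[a,b]$ for small $h$. Let $w_I=\sum_{E_j\in W_I}c_{Ij}u_j$. The spectral theorem and Lemma 2(a) give
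$$\|v_I-w_I\|\le h^{-N}\|(P-\mu_I)v_I\|=O(h).$$
Hence $\sum_{E_j\in W_I}|c_{Ij}|^2=1+O(h)$ and $\langle Av_I,v_I\rangle=\langle Aw_I,w_I\rangle+O(h)$.

The window contains $O(h^{-n})$ eigenvalues. By Lemma 1 and Cauchy–Schwarz, the off-diagonal terms of $\langle Aw_I,w_I\rangle$ therefore contribute at most
$$o(h^n)\Big(\sum_{E_j\in W_I}|c_{Ij}|\Big)^2=o(1).$$
Thus
$$\langle Av_I,v_I\rangle=\sum_{E_j\in W_I}|c_{Ij}|^2\langle Au_j,u_j\rangle+o(1).$$

Evaluate the left side by Lemma 2(b), noting that $f(p_t)=1$ on the torus. For $E_j\in W_I$ we have $m_t(E_j)=m_t(E(J_I))+o(1)$. It follows that
$$\sum_{E_j\in W_I}|c_{Ij}|^2\Delta_j=\int_{\mathbb T^n}\dot p_t(\Phi_t(\theta,J_I))\,d\theta-m_t(E(J_I))+o(1).$$
By (7) and Cauchy–Schwarz, for all large $k$ and every $I\in\mathcal I$,
$$\gamma^2\le\sum_{E_j\in[a,b]}|c_{Ij}|^2\,|\Delta_j|^2 .$$

Finally, sum over $I$. Lemma 2(c) gives $\sum_I|c_{Ij}|^2\le C$ for each $j$, so
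$$\gamma^2|K_t|\,h^{-n}\le C\sum_{E_j\in[a,b]}|\Delta_j|^2=Ch^{-n}V_h(A_t).$$
Therefore $\liminf_kV_{h_k}(A_t)\ge\gamma^2|K_t|/C>0$. ∎

**Remark (the band must be related to the perturbation).** On $\mathbb T^n$ with $n\ge5$, take $P(t)=-h^2\Delta+t\,\zeta(hD_x)$. Here $\zeta$ is a real non-radial Gevrey bump function supported away from $\{a\le|\xi|^2\le b\}$, and $a>0$. All the hypotheses hold except $E_*\in[a,b]$. For small $t$, the eigenspaces in the band are those of the Laplacian.

In an eigenspace with frequencies $\nu_1,\dots,\nu_r$, use the basis
$$r^{-1/2}\sum_{l=1}^re^{2\pi ijl/r}e^{i\nu_l\cdot x},\qquad1\le j\le r.$$
The expectation of $\phi(hD_x)$ is the mean of the numbers $\phi(h\nu_l)$. For $0\ne\eta\in\mathbb Z^n$, the expectation of $e^{i\eta\cdot x}\phi(hD_x)$ is bounded by $\sup|\phi|$ times the fraction of the $\nu_l$ in the hyperplane $2\nu\cdot\eta=-|\eta|^2$. Lattice points on large spheres equidistribute when $n\ge5$ [Iw, Chapter 11], so this basis is quantum ergodic in $[a,b]$ for every small $t$.

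## References

[CdV] Y. Colin de Verdière, *Quasi-modes sur les variétés riemanniennes*, Invent. Math. 43 (1977), 15–52.

[F] K. Fan, *On a theorem of Weyl concerning eigenvalues of linear transformations I*, Proc. Nat. Acad. Sci. USA 35 (1949), 652–655.

[G] S. Gomes, *KAM Hamiltonians are not quantum ergodic*, arXiv:1811.07718. Published as *Generic KAM Hamiltonians are not quantum ergodic*, Anal. PDE 16 (2023), 119–171. We follow the arXiv version.

[GH] S. Gomes and A. Hassell, *Semiclassical scarring on tori in KAM Hamiltonian systems*, J. Eur. Math. Soc. 24 (2022), 1769–1790.

[H] A. Hassell, *Ergodic billiards that are not quantum unique ergodic*, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. 171 (2010), 605–618.

[HS] M. Hitrik and J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I*, Ann. Henri Poincaré 5 (2004), 1–73.

[Iw] H. Iwaniec, *Topics in Classical Automorphic Forms*, Amer. Math. Soc., 1997.

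[L] V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions*, Springer, 1993.

[P1] G. Popov, *Invariant tori, effective stability, and quasimodes with exponentially small error terms II*, Ann. Henri Poincaré 1 (2000), 249–279.

[P2] G. Popov, *KAM theorem for Gevrey Hamiltonians*, Ergodic Theory Dynam. Systems 24 (2004), 1753–1786; arXiv:math/0305264.

[P3] G. Popov, *KAM theorem and quasimodes for Gevrey Hamiltonians*, Mat. Contemp. 26 (2004), 87–107.

[Pö] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982), 653–696.

[YL] H. Yuan and Y. Li, *Semiclassical scar on tori in high dimension*, arXiv:2502.11445.

[Ze] S. Zelditch, *Note on quantum unique ergodicity*, Proc. Amer. Math. Soc. 132 (2004), 1869–1872.

[Zw] M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
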